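\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\forces}{\Vdash}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\coanalytic}{{\mathbf{\Pi}_1^1}}
\newcommand{\borel}{{\mathbf{\Delta}_1^1}}
\newcommand{\baire}{{{}^\omega\omega}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\xgen}{\dot x_{\mathrm{gen}}}

\begin{document}

\title{A Short Proof That Equivalence Relations with Borel Classes Are Borel Somewhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose every set in $H_{(2^{\aleph_0})^+}$ has a sharp, and $I$ is a $\sigma$-ideal whose associated forcing is proper. Chan proved that every $\analytic$ or $\coanalytic$ equivalence relation with $\borel$ classes is then $\borel$ on some $I$-positive $\borel$ set. This paper gives a short proof. Apart from basic facts about forcing, it uses the boundedness theorem, Mostowski absoluteness, and one Skolem hull of indiscernibles. The same argument gives the conclusion after the L\'evy collapse of a remarkable cardinal.
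\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question of Kanovei, Sabok, and Zapletal, together with its $\coanalytic$ analogue. For a $\sigma$-ideal $I$ on a Polish space, a set is $I^+$ if it is not in $I$, and $\bbP_I$ is the forcing of $I^+$ $\borel$ sets under inclusion. Write $E \upharpoonright C$ for $E \cap (C \times C)$.

\begin{question}[{\cite{KSZ}, Question 4.28}]
Suppose $\bbP_I$ is proper and $E$ is a $\analytic$ equivalence relation whose classes are all $\borel$. Must $E \upharpoonright C$ be $\borel$ for some $C \in \bbP_I$?
\end{question}

Chan \cite{Chan} obtained a positive answer from sharps. The aim here is a simpler proof of his theorem.

\medskip
\noindent\textbf{Theorem \ref{main}} (Chan)\textbf{.}
\textit{Assume $z^\sharp$ exists for every $z \in H_{(2^{\aleph_0})^+}$. Let $I$ be a $\sigma$-ideal on a Polish space $X$ with $\bbP_I$ proper, and let $B \in \bbP_I$. Let $E$ be an equivalence relation on $X$ such that $E \upharpoonright B$ is $\analytic$ or $\coanalytic$ and has only $\borel$ classes. Then $E \upharpoonright C$ is $\borel$ for some $I^+$ $\borel$ set $C \subseteq B$.}
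\medskip

The boundedness theorem attaches a countable ordinal to each point whose class is $\borel$. The problem is to bound these ordinals on the set $C$ of points generic over a countable model $M$. The proof in \cite{Chan} shows that for $x \in C$, the model $M[x]$ believes the class of $x$ to be $\borel$, and then that the witness in $M[x]$ is correct in $V$. Drucker \cite{Drucker} independently carried out the same two steps from a measurable cardinal. In both papers, the first step uses Martin--Solovay $\mathbf{\Sigma}^1_3$ absoluteness, and the second uses iterated ultrapowers and Shoenfield absoluteness. Chan and Magidor \cite{ChanMagidor} treat more complex relations under stronger hypotheses, using homogeneous trees and games.

The proof below replaces both steps by counting. Suppose the points of $C$ are generic, for one countable forcing, over a model containing all countable ordinals. Each rank that occurs at a point $x \in C$ is forced to occur by a condition in the filter of $x$. Such a condition can force only countably many ranks to occur, since only countably many really do occur at $x$. There are countably many conditions, so the ranks are bounded on $C$.

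Section \ref{basic} lists the standard facts that will be used. Section \ref{counting} gives the counting argument, in $\mathsf{ZFC}$. Section \ref{sharps} obtains the required model by collapsing a Skolem hull, and proves Theorem \ref{main}. Section \ref{remarkable}, which is not needed for that theorem, applies the same argument in a universe that need not have sharps:

\medskip
\noindent\textbf{Theorem \ref{remarkable theorem}.}
\textit{If $\kappa$ is remarkable and $g \subseteq \Coll(\omega, {<}\kappa)$ is generic over $V$, then Theorems \ref{sections} and \ref{main} hold in $V[g]$ without their assumptions about sharps.}
\medskip

Several ideas come from earlier work. The use of ranks and the choice of $C$ are as in \cite{Chan} and \cite{Drucker}. Drucker also works with arbitrary sets with $\borel$ sections, and he also collapses a countable ordinal over a model containing all countable ordinals. The closest precedents for Lemma \ref{counting lemma} are due to Fujita \cite{Fujita}, for the meager ideal, and Ikegami \cite{Ikegami}, for certain definable c.c.c.\ forcings. Ikegami reaches its conclusion for $\borel$ sets of reals generic over $L[z]$ for such a forcing; see \cite{Drucker}, Section 2. Expressing a property of $x$ by forcing with a collapse over a model containing $x$ goes back to Solovay \cite{Solovay}. Lemma \ref{hull lemma} adapts Silver's argument that $L$ has countably many reals if $0^\sharp$ exists. Making the reals of a proper extension generic for a countable forcing over a tall model is a theme of Neeman and Zapletal \cite{NeemanZapletal} and of Schindler \cite{Schindler}.

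\section{Basic Concepts}\label{basic}

Throughout, ``countable'' and $\omega_1$ refer to the ambient universe, never to a smaller model.

\begin{definition}
Let $I$ be a $\sigma$-ideal on $\baire$, and let $M \prec H_\Theta$ be countable with $\bbP_I \in M$. A real $x$ is \emph{generic over $M$} if $G_x = \{p \in \bbP_I \cap M : x \in p\}$ is a filter on $\bbP_I \cap M$ which meets every dense subset of $\bbP_I$ belonging to $M$. The name for the generic real is
\[
\xgen = \{(\check s, p) : s = (n,m) \in \omega \times \omega,\ p \in \bbP_I, \text{ and } u(n) = m \text{ for all } u \in p\}.
\]
\end{definition}

If $x$ is generic over $M$, then $\xgen[G_x] = x$. Indeed, $\xgen[G_x] \subseteq x$ because $x$ belongs to every member of $G_x$. Equality holds because, for each $n$, $G_x$ meets the dense set of conditions on which $u(n)$ is constant.

\begin{fact}[{\cite{Zapletal}, Proposition 2.2.2}]\label{proper}
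Suppose $\bbP_I$ is proper, $\Theta$ is a sufficiently large regular cardinal, $M \prec H_\Theta$ is countable, $\bbP_I \in M$, and $B \in \bbP_I \cap M$. Then the points of $B$ that are generic over $M$ form an $I^+$ $\borel$ set.
\end{fact}

\begin{definition}
Let $A \subseteq \baire \times \baire$ be $\coanalytic$. Its \emph{sections} are the sets $A_x = \{y : (x,y) \in A\}$. A \emph{tree for $A$} is a tree $T$ on $\omega \times \omega \times \omega$ such that $(x,y) \in A$ if and only if
\[
T^{x,y} = \{s : (x \upharpoonright |s|, y \upharpoonright |s|, s) \in T\}
\]
is well-founded, or equivalently, well-ordered by the Kleene--Brouwer order $<_{\mathrm{KB}}$. For $(x,y) \in A$, let $\rho(x,y)$ be the order type of $(T^{x,y}, <_{\mathrm{KB}})$.
\end{definition}

\begin{fact}[{\cite{Jech}, Chapter 25}]\label{classical}
Every $\coanalytic$ set $A \subseteq \baire \times \baire$ has such a tree. Moreover:
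\begin{enumerate}
\item For $\beta < \omega_1$, the set $A^{<\beta} = \{(x,y) \in A : \rho(x,y) < \beta\}$ is $\borel$.
\item \textup{(Boundedness)} Every $\analytic$ subset of $A$ is contained in $A^{<\beta}$ for some $\beta < \omega_1$.
\item \textup{(Mostowski absoluteness)} A $\Sigma_1^1$ statement is absolute for transitive models of $\mathsf{ZF}$ containing its parameters.
\end{enumerate}
\end{fact}

Let $z$ be a set and let $Z$ be the transitive closure of $\{z\}$. As usual, ``$z^\sharp$ exists'' asserts that $(L(Z), \in, Z, u)_{u \in Z}$ has a closed unbounded class of Silver indiscernibles. For each such indiscernible $\gamma$, $L_\gamma(Z) \prec L(Z)$. (See \cite{Kanamori}, Section 9, for background.) Cutting off at the $\omega_1$-th indiscernible gives the only consequence of sharps that will be used.

\begin{fact}\label{indiscernibles}
If $z^\sharp$ exists and $Z$ is the transitive closure of $\{z\}$, then there are a model $W = L_\gamma(Z)$ of $\mathsf{ZF}$ and an uncountable set $J \subseteq \gamma$ of order indiscernibles for $(W, \in, Z, u)_{u \in Z}$.
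\end{fact}

Like any model of $\mathsf{ZF} + V = L(Z)$, $W$ has a surjection $F : (\mathrm{ON} \cap W) \times Z^{<\omega} \to W$ that is definable in $W$ from $Z$.

\section{Generic Reals for a Countable Forcing}\label{counting}

\begin{lemma}\label{counting lemma}
Let $A \subseteq \baire \times \baire$ be $\coanalytic$ with all sections $\borel$, and let $T$ be a tree for $A$. Let $N$ be a transitive model of $\mathsf{ZF}$ with $T \in N$ and $\omega_1 \subseteq N$. Let $\bbQ \in N$ be a countable forcing and let $\tau \in N$ be a $\bbQ$-name. Suppose $C \subseteq \baire$ is $\borel$, and each $x \in C$ equals $\tau[G]$ for some $G \subseteq \bbQ$ generic over $N$. Then $A \cap (C \times \baire)$ is $\borel$.
\end{lemma}

\begin{proof}
Let $R(x) = \{\rho(x,y) : y \in A_x\}$. By boundedness applied to $\{x\} \times A_x$, each $R(x)$ is countable. The statement $\alpha \in R(x)$ is expressed by the formula
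\[
\psi(T,x,\alpha): \qquad (\exists y \in \baire)\ (T^{x,y}, <_{\mathrm{KB}}) \cong (\alpha, \in).
\]
Let $\varphi(T,x,\alpha)$ say that $\Coll(\omega,\alpha)$ forces $\psi(\check T, \check x, \check\alpha)$.

Fix $x = \tau[G] \in C$, with $G$ generic over $N$. The claim is that for all $\alpha < \omega_1$,
\begin{equation}\label{definable}
\alpha \in R(x) \iff N[G] \models \varphi(T,x,\alpha).
\end{equation}
To see this, let $K \subseteq \Coll(\omega,\alpha)$ be generic over $V$, and hence over $N[G]$. Each of $V$ and $N[G][K]$ contains a real coding $\alpha$, and $\psi(T,x,\alpha)$ is $\Sigma^1_1$ in $T$, $x$, and any such real. By Mostowski absoluteness, both models agree with $V[K]$ about it. So $\alpha \in R(x)$ if and only if $N[G][K] \models \psi(T,x,\alpha)$. Since $K$ may be taken to contain any given condition, (\ref{definable}) follows.

For $q \in \bbQ$, let
\[
R_q = \{\alpha < \omega_1 : q \forces^N_{\bbQ} \varphi(\check T, \tau, \check\alpha)\}.
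\]
By (\ref{definable}) and the forcing theorem, $R(x) = \bigcup_{q \in G} R_q$. In particular, $R_q$ is countable for every $q \in G$. Therefore $R(x)$ is contained in
\[
S = \bigcup \{R_q : q \in \bbQ \text{ and } R_q \text{ is countable}\}.
\]
The set $S$ does not depend on $x$, and it is countable because $\bbQ$ is. Take $\beta < \omega_1$ with $S \subseteq \beta$. Then $A \cap (C \times \baire) = A^{<\beta} \cap (C \times \baire)$, which is $\borel$.
\end{proof}

\section{Positive Answer from Sharps}\label{sharps}

The transitive collapse of a countable $M \prec H_\Theta$ is too short to serve as $N$. Indiscernibles supply uncountably many ordinals without supplying any new conditions or dense sets.

\begin{lemma}\label{hull lemma}
Let $Z$, $W$, and $J$ be as in Fact \ref{indiscernibles}, and let $M \prec H_\Theta$ contain $Z$, $W$, and $J$ as elements. Let $Y$ consist of the sets definable in $W$ from parameters in $\{Z\} \cup (M \cap Z) \cup J$. Then $Y \prec W$, and every subset of $Z$ that belongs to $Y$ belongs to $M$.
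\end{lemma}

\begin{proof}
Suppose $D \in Y$ and $D \subseteq Z^n$. Write
\[
D = \{\vec u \in Z^n : W \models \theta(\vec u, Z, \vec a, \vec c\,)\},
\]
where $\vec a$ is a tuple from $M \cap Z$ and $\vec c$ is an increasing $k$-tuple from $J$. By indiscernibility, $D$ is unchanged if $\vec c$ is replaced by the first $k$ elements of $J$. All parameters of the resulting definition are in $M$, so $D \in M$. The case $n = 1$ gives the second assertion.

For the first, apply the Tarski--Vaught test, noting that $Y$ is closed under definability in $W$. Suppose $W \models (\exists v)\theta(v)$, where $\theta$ has parameters in $Y$. For some $n$, the set
\[
D = \{\vec u \in Z^n : W \models (\exists \xi)\, \theta(F(\xi, \vec u))\}
\]
is nonempty. It is in $Y$ and hence in $M$, so it contains a tuple $\vec u$ from $M \cap Z$. If $\xi$ is least such that $W \models \theta(F(\xi,\vec u))$, then $F(\xi, \vec u)$ is a witness in $Y$.
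\end{proof}

\begin{theorem}\label{sections}
Let $I$ be a $\sigma$-ideal on $\baire$ such that $\bbP_I$ is proper and $\bbP_I^\sharp$ exists. Let $A \subseteq \baire \times \baire$ be $\analytic$ or $\coanalytic$ with all sections $\borel$. Then every $B \in \bbP_I$ has an $I^+$ $\borel$ subset $C$ such that $A \cap (C \times \baire)$ is $\borel$.
\end{theorem}

\begin{proof}
Passing to the complement if necessary, assume $A$ is $\coanalytic$, and let $T$ be a tree for $A$. Take $Z$, $W$, and $J$ from Fact \ref{indiscernibles} for $z = \bbP_I$. Choose a large regular $\Theta$ and a countable $M \prec H_\Theta$ with $\bbP_I, B, T, Z, W, J \in M$. Let $C$ be the set of points of $B$ generic over $M$. It is $I^+$ and $\borel$ by Fact \ref{proper}.

Let $Y$ be as in Lemma \ref{hull lemma}. Since $\baire \in \bbP_I \in Z$ and $Z$ is transitive, $M \cap Z$ contains $\bbP_I$ and a real coding $T$. Hence $\bbP_I, \xgen, T \in Y$. Conditions are both elements and subsets of $Z$, and sets of conditions are subsets of $Z$. So the lemma gives
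\begin{equation}\label{same}
\bbP_I \cap Y = \bbP_I \cap M \qquad \text{and} \qquad \mathcal{P}(\bbP_I) \cap Y \subseteq M.
\end{equation}

Let $\pi : Y \to N$ be the transitive collapse. Then $N \models \mathsf{ZF}$ and $T = \pi(T) \in N$. Since $J \subseteq Y$ is uncountable, $\omega_1 \subseteq N$. Put $\bbQ = \pi(\bbP_I)$ and $\tau = \pi(\xgen)$. By (\ref{same}), $\pi$ maps $\bbP_I \cap M$ isomorphically onto $\bbQ$, so $\bbQ$ is countable.

Let $x \in C$, and let $G$ be the filter $\{\pi(p) : p \in G_x\}$ on $\bbQ$. Each dense subset of $\bbQ$ in $N$ is $\pi(D)$ for some dense $D \subseteq \bbP_I$ in $Y$. By (\ref{same}), $D \in M$, so $G_x$ meets $D$ and $G$ meets $\pi(D)$. Thus $G$ is generic over $N$, and $\tau[G] = \xgen[G_x] = x$. By Lemma \ref{counting lemma}, $A \cap (C \times \baire)$ is $\borel$.
\end{proof}

\begin{theorem}[Chan]\label{main}
Assume $z^\sharp$ exists for every $z \in H_{(2^{\aleph_0})^+}$. Let $I$ be a $\sigma$-ideal on a Polish space $X$ with $\bbP_I$ proper, and let $B \in \bbP_I$. Let $E$ be an equivalence relation on $X$ such that $E \upharpoonright B$ is $\analytic$ or $\coanalytic$ and has only $\borel$ classes. Then $E \upharpoonright C$ is $\borel$ for some $I^+$ $\borel$ set $C \subseteq B$.
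\end{theorem}

\begin{proof}
If $X$ is countable, take $C = B$. Otherwise, use a Borel isomorphism to assume $X = \baire$. Then $\bbP_I \in H_{(2^{\aleph_0})^+}$, so $\bbP_I^\sharp$ exists. Apply Theorem \ref{sections} to $A = E \upharpoonright B$. The relation $E \upharpoonright C$ is the intersection of the $\borel$ sets $A \cap (C \times \baire)$ and $C \times C$.
\end{proof}

Chan also proves local versions of this theorem for ideals on $\baire$. They assume sharps for all reals and for a triple $\chi^I_E$ consisting of $\bbP_I$ and two names. A sharp for this triple gives a sharp for its coordinate $\bbP_I$, so the local versions follow from Theorem \ref{sections} as well.

\section{Positive Answer from a Remarkable Cardinal}\label{remarkable}

Sharps were used only to find $N$. After the collapse of a remarkable cardinal, a suitable $N$ is provided by a result of Schindler.

\begin{fact}[{\cite{Schindler}; see also \cite{ChengSchindler}, Lemma 2.3}]\label{condense}
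Let $\kappa$ be remarkable, let $g \subseteq \Coll(\omega,{<}\kappa)$ be generic over $V$, and let $\Theta > \kappa$ be regular. In $V[g]$, there are stationarily many countable $M \prec H_\Theta$ whose transitive collapse has the form $(H_\beta)^{V[g \upharpoonright \alpha]}$, where $\alpha < \beta < \kappa$ and $\beta$ is regular in $V$.
\end{fact}

\begin{theorem}\label{remarkable theorem}
If $\kappa$ is remarkable and $g \subseteq \Coll(\omega, {<}\kappa)$ is generic over $V$, then Theorems \ref{sections} and \ref{main} hold in $V[g]$ without their assumptions about sharps.
\end{theorem}

\begin{proof}
Work in $V[g]$, with $I$, $A$, $T$, and $B$ as in the proof of Theorem \ref{sections}. For a large regular $\Theta$, take $M$, $\alpha$, and $\beta$ as in Fact \ref{condense} with $\bbP_I, B, T \in M$. Let $C$ be the $I^+$ $\borel$ set of points of $B$ generic over $M$. Let $N = V[g \upharpoonright \alpha]$, and let $\pi : M \to (H_\beta)^N$ be the collapse. Then $T = \pi(T) \in N$, and $\bbQ = \pi(\bbP_I)$ is countable.

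Each dense subset of $\bbQ$ in $N$ lies in $(H_\beta)^N$, so it is $\pi(D)$ for some dense $D \subseteq \bbP_I$ in $M$. Hence for $x \in C$, the filter $\{\pi(p) : p \in G_x\}$ is generic over $N$, and it evaluates $\pi(\xgen)$ as $x$. Lemma \ref{counting lemma} shows that $A \cap (C \times \baire)$ is $\borel$. The statement about equivalence relations follows as before.
\end{proof}

Over the ground model $L$, Chan \cite{Chan} proved this for $\coanalytic$ equivalence relations with countable classes.

\section{Conclusion}

The hypothesis that the classes are $\borel$ was used once, in the ambient universe, to see that each $R(x)$ is countable. It never had to hold in a generic extension or in a smaller model. The only statement transferred between models was $\alpha \in R(x)$ for a single $\alpha$, and this is $\Sigma^1_1$ in a code for $\alpha$. For this reason the proof needs no Shoenfield or Martin--Solovay absoluteness, no iterated ultrapowers, and no preservation of sharps or measures under forcing.

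The conclusion of Theorem \ref{sections} does require large cardinals. Drucker \cite{Drucker} showed that if it holds for all c.c.c.\ ideals, then $\omega_1$ is Mahlo in $L$. Theorem \ref{remarkable theorem} gives a remarkable cardinal as an upper bound.

\begin{question}
What is the consistency strength of the statement that the conclusion of Theorem \ref{sections} holds for every $\sigma$-ideal $I$ with $\bbP_I$ proper?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chan}
W. Chan, \emph{Equivalence relations which are Borel somewhere}, J. Symb. Log. \textbf{82} (2017), 893--930. arXiv:1511.07981.

\bibitem{ChanMagidor}
W. Chan and M. Magidor, \emph{When an equivalence relation with all Borel classes will be Borel somewhere?}, arXiv:1608.04913.

\bibitem{ChengSchindler}
Y. Cheng and R. Schindler, \emph{Harrington's principle in higher order arithmetic}, J. Symb. Log. \textbf{80} (2015), 477--489. arXiv:1503.04000.

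\bibitem{Drucker}
O. Drucker, \emph{Borel canonization of analytic sets with Borel sections}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3073--3084. Section numbers refer to arXiv:1512.06368.

\bibitem{Fujita}
H. Fujita, \emph{Coanalytic sets with Borel sections}, RIMS K\^oky\^uroku \textbf{1686}.

\bibitem{Ikegami}
D. Ikegami, \emph{Borel approximation of coanalytic sets with Borel sections and the regularity properties for $\mathbf{\Sigma}^1_2$ sets of reals}, RIMS K\^oky\^uroku \textbf{1754}.

\bibitem{Jech}
T. Jech, \emph{Set Theory}, third millennium ed., Springer, 2003.

\bibitem{Kanamori}
A. Kanamori, \emph{The Higher Infinite}, second ed., Springer, 2003.

\bibitem{KSZ}
V. Kanovei, M. Sabok, and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{NeemanZapletal}
I. Neeman and J. Zapletal, \emph{Proper forcing and $L(\mathbb{R})$}, J. Symb. Log. \textbf{66} (2001), 801--810.

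\bibitem{Schindler}
R. Schindler, \emph{Proper forcing and remarkable cardinals II}, J. Symb. Log. \textbf{66} (2001), 1481--1492.

\bibitem{Solovay}
R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\bibitem{Zapletal}
J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
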